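\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cat}{\mathrm{cat}_0}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\real}[1]{\langle #1\rangle}

\title[Lifting relative phantom maps]{A sharp rational criterion for lifting relative phantom maps}
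\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For maps $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ of simply-connected spaces of finite type, we determine exactly which rational homotopy types of $(\varphi,f)$ force $f$ to induce a surjection on relative phantom maps. This extends theorems of McGibbon-Roitberg and Kishimoto-Matsushita. We also solve the same problem for sources which are rationally suspensions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite type source} is a connected CW-complex with finite skeleta, and a \emph{finite type target} is a path-connected space with finitely generated homotopy groups. Fix a finite type source $X$ and a map $\varphi\colon B\to Y$. Following Iriye, Kishimoto and Matsushita \cite{IKM}, we call $X\to Y$ a \emph{relative phantom map} to $\varphi$ if on every skeleton it factors through $\varphi$ up to homotopy, and we call it \emph{trivial} if it so factors on all of $X$. Let $\Ph(X,\varphi)$ be the set of homotopy classes of such maps. For $B=*$ this is the classical set $\Ph(X,Y)$ of phantom maps, for which see \cite{M}.

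By a \emph{pair} $(\varphi,f)$ we mean maps $B\xrightarrow{\varphi}Y\xrightarrow{f}Y'$ between simply-connected finite type targets. We ask when the induced map
\begin{equation}
  \label{induced}
  f_*\colon\Ph(X,\varphi)\to\Ph(X,f\circ\varphi)
\end{equation}
is surjective. Two sufficient conditions are known to work for every $X$, and both are rational.

\begin{theorem}[McGibbon-Roitberg \cite{MR}]
  \label{MR}
  If $B$ is a point and $f$ is surjective on $\pi_*\otimes\Q$, then \eqref{induced} is surjective.
\end{theorem}

\begin{theorem}[Kishimoto-Matsushita {\cite[Theorem 1.5]{KM}}]
  \label{KM}
  If $f$ is a rational homotopy equivalence, then \eqref{induced} is surjective.
\end{theorem}

\begin{remark}
  \label{correction}
  Theorem 1.6 of \cite{KM} (we refer to the arXiv version) asserts that \eqref{induced} is surjective if $X$ is a suspension and $f$ is surjective on $\pi_*\otimes\Q$. This is not correct as stated; see Example \ref{IKM example}. The proof given there uses the stronger condition that
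  \begin{equation}
    \label{relative}
    f_*\colon\pi_*(Y,B)\otimes\Q\to\pi_*(Y',B)\otimes\Q
  \end{equation}
  is surjective.
\end{remark}

The goal of this paper is to find the weakest rational hypothesis under which \eqref{induced} is surjective. It turns out to be the surjectivity of \eqref{relative} with arbitrary coefficients, in the following sense. The \emph{minimal model} of a pair $(\varphi,f)$ is the sequence $R\subset S\subset T$, where $R$ is the minimal Sullivan model of $Y'$ and the two inclusions are minimal relative Sullivan models of $f$ and $\varphi$. Two pairs have the same \emph{rational type} if their rationalizations are weakly equivalent as diagrams, or equivalently, if their minimal models are isomorphic. For a differential graded $T$-module $N$ and $n\in\Z$, we set
$$\pi_n(Y,B;N)=H^{1-n}\Der_S(T,N),\qquad\pi_n(Y',B;N)=H^{1-n}\Der_R(T,N),$$
where $\Der_S(T,N)$ is the complex of derivations $T\to N$ vanishing on $S$. These are Andr\'e-Quillen cohomology groups; see \cite{BL} for their relation to function spaces. The inclusion $\Der_S(T,N)\subset\Der_R(T,N)$ induces a map
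\begin{equation}
  \label{coefficients}
  f_*\colon\pi_*(Y,B;N)\to\pi_*(Y',B;N),
\end{equation}
which is \eqref{relative} for $N=\Q$. Here is our main result.

\begin{theorem}
  \label{main 1}
  For a pair $(\varphi,f)$, the following are equivalent:
  \begin{enumerate}
    \item the map \eqref{coefficients} is surjective for every $N$;
    \item $(f_1)_*\colon\Ph(X,\varphi_1)\to\Ph(X,f_1\circ\varphi_1)$ is surjective for every finite type source $X$ and every pair $(\varphi_1,f_1)$ of the rational type of $(\varphi,f)$.
  \end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) contains Theorems \ref{MR} and \ref{KM} as stated above, and the converse says that no weaker condition on the rational type will do. One has to let the pair vary in (2), since the surjectivity of \eqref{induced} for all $X$ is not itself an invariant of the rational type (Example \ref{IKM example}).

Next we restrict the sources. Let $A(X)$ be the commutative differential graded algebra (cdga) of rational polynomial forms on $X$. We write $\cat(X)\le k$ if, in the homotopy category of augmented cdgas, $A(X)$ is a retract of a cdga $C$ whose augmentation ideal satisfies $(\overline{C})^{k+1}=0$. Suspensions have $\cat\le 1$. For simply-connected $X$ this is the usual rational Lusternik-Schnirelmann category, and $\cat(X)\le 1$ means that $X$ is rationally a wedge of spheres \cite{FHT}.

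\begin{theorem}
  \label{main 2}
  For a pair $(\varphi,f)$, the following are equivalent:
  \begin{enumerate}
    \item the map \eqref{relative} is surjective;
    \item $(f_1)_*\colon\Ph(X,\varphi_1)\to\Ph(X,f_1\circ\varphi_1)$ is surjective for every finite type source $X$ with $\cat(X)\le 1$ and every pair $(\varphi_1,f_1)$ of the rational type of $(\varphi,f)$.
  \end{enumerate}
\end{theorem}

For actual suspensions, (1)$\Rightarrow$(2) should be credited to \cite{KM}, as explained in Remark \ref{correction}. No further simply-connected rational type of sources can be added to Theorem \ref{main 2}.

\begin{theorem}
  \label{main 3}
  Every simply-connected finite type source which is not rationally a wedge of spheres has the rational homotopy type of a simply-connected finite type source $X$ such that, for some pair $(\varphi,f)$, the map \eqref{relative} is surjective and the map \eqref{induced} is not.
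\end{theorem}

Theorems \ref{main 1} and \ref{main 2} are the two ends of a scale. Let $\m=T^{>0}$, let $\m^k$ be its $k$-th power, and put $\m^\infty=0$. For $1\le k\le\infty$, we say that a pair satisfies $(C_k)$ if \eqref{coefficients} is surjective for every $N$ with $\m^kN=0$. The condition $\cat(X)\le\infty$ is understood to be empty.

\begin{theorem}
  \label{main 4}
  If $(\varphi,f)$ satisfies $(C_k)$, then \eqref{induced} is surjective for every finite type source $X$ with $\cat(X)\le k$ and every pair of the rational type of $(\varphi,f)$. The converse holds for $k=1$ and $k=\infty$, and it holds for all $k$ if $\pi_2(Y',B)$ is finite.
\end{theorem}

We also find the rational types of maps that force all relative phantom maps to be trivial (cf.\ \cite[Problem 5.2]{KM}).

\begin{corollary}
  \label{trivial}
  A map $f$ between simply-connected finite type targets is a rational homotopy equivalence if and only if, for every such map $f_1$ of the rational type of $f$, all relative phantom maps from finite type sources to $f_1$ are trivial.
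\end{corollary}

The proof of Theorem \ref{KM} in \cite{KM} rests on the fact that a tower of non-empty finite sets has non-empty limit, and we use this as well. In our situation a skeleton usually has infinitely many classes of lifts to $Y$. We show that only finitely many of them matter, by putting the lifts to $B$ into algebraic families and differentiating. For the converse, we construct a family of lifts indexed by $m\in\Z$ and add torsion to $Y'$ which records the residues of $m$ modulo infinitely many primes.

Section 2 contains examples. Section 3 proves the finiteness result, and Section 4 constructs integral models of Sullivan algebras. The main results are proved in Section 5, and Section 6 lists what remains open.

\section{Examples}

Write $S=R\otimes\Lambda U$ and $T=R\otimes\Lambda V$, where $U\subset V$ are of finite type and concentrated in positive degrees. Modules are always differential graded. By the exact sequence
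$$0\to\Der_S(T,N)\to\Der_R(T,N)\to\Der_R(S,N)\to 0,$$
the map \eqref{coefficients} is surjective if and only if the restriction
\begin{equation}
  \label{restriction}
  H^*\Der_R(T,N)\to H^*\Der_R(S,N)
\end{equation}
is zero. Regard $U$ and $V$ as the complexes of indecomposables of $\Q\otimes_RS$ and $\Q\otimes_RT$. If $\m N=0$, then \eqref{restriction} is the map
\begin{equation}
  \label{untwisted}
  \Hom(H(V),H(N))\to\Hom(H(U),H(N)).
\end{equation}
Hence $(C_1)$ is equivalent to the vanishing of $H(U)\to H(V)$, and so to the surjectivity of \eqref{relative}.

\begin{proposition}
  The map \eqref{induced} is surjective for every finite type source $X$ in each of the following cases:
  \begin{enumerate}
    \item $f$ is a rational homotopy equivalence;
    \item $B$ is rationally contractible and $f$ is surjective on $\pi_*\otimes\Q$;
    \item $\varphi$ and $f$ are loop maps and \eqref{relative} is surjective.
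  \end{enumerate}
\end{proposition}

\begin{proof}
  We check $(C_\infty)$ and apply Theorem \ref{main 1}. In (1) we have $S=R$. In (2) the condition $(C_1)$ holds and $T\to\Q$ is a quasi-isomorphism. So every $T$-module is quasi-isomorphic to one annihilated by $\m$, and \eqref{restriction} is invariant under quasi-isomorphisms of modules. In (3), the Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems show that the three rational cohomology algebras are free, on spaces of generators which are preserved by $\varphi^*$ and $f^*$. Thus the differential of $T$ can be taken linear. Then \eqref{restriction} is \eqref{untwisted} for every $N$, so $(C_1)$ implies $(C_\infty)$.
\end{proof}

\begin{example}
  \label{IKM example}
  Consider the homotopy fibration sequence
  $$K(\Z,3)\xrightarrow{f}Y'\to BS^3\to K(\Z,4)$$
  given by a generator of $H^4(BS^3;\Z)$. As observed in \cite{IKM}, Gray's essential phantom map $\Sigma\C P^\infty\to BS^3$ \cite{G} lifts to a non-trivial relative phantom map to $f$. Hence \eqref{induced} is not surjective for $X=\Sigma\C P^\infty$ and $\varphi$ the identity of $K(\Z,3)$. But $Y'$ is rationally contractible, so $f$ is surjective on $\pi_*\otimes\Q$. This justifies Remark \ref{correction}. Replacing $Y'$ by a point gives a pair of the same rational type for which \eqref{induced} is always surjective.
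\end{example}

The next example is the prototype of the construction in Section 5.

\begin{example}
  Let $M=\prod_pK(\Z/p,2p)$, the weak product over the odd primes, with fundamental classes $u_p$. Put
  $$B=K(\Z,2)\times M,\quad Y=K(\Z,4)\times M,\quad Y'=\prod_pK(\Z/p,2p+4)\times M.$$
  Let $\varphi$ be the product of the cup square and $1_M$, and let $f=((wu_p)_p,\pr_M)$, where $w$ is the fundamental class of $K(\Z,4)$. Since $Y'$ is rationally contractible and $\varphi$ is zero on $\pi_*\otimes\Q$, the map \eqref{relative} is surjective.

  Let $X=\C P^2\times M$, let $x$ generate $H^2(X;\Z)$, and choose $m_p\in\{0,1\}$ taking each value infinitely often. Define $g=((m_px^2u_p)_p,\pr_M)\colon X\to Y'$. On a given skeleton, $(mx,\pr_M)$ is a lift of $g$ to $B$ as soon as $m\equiv m_p\bmod p$ for a suitable finite set of primes. So $g\in\Ph(X,f\circ\varphi)$. A lift of $g$ to $Y$ would have the form $(cx^2,\pr_M)$ with $c\equiv m_p\bmod p$ for all $p$, and there is no such integer $c$.
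\end{example}

\begin{example}
  The conditions $(C_k)$ are all distinct. Let $Y'=*$ and let $\varphi\colon K(\Z,2)\to K(\Z,2k+2)$ be the $(k+1)$-st cup power. Then $S=\Lambda(w)$ and $T=\Lambda(w,x,z)$ with $dz=w-x^{k+1}$. For a cocycle $\theta\in\Der_\Q(T,N)$, the element $\theta(w)$ is cohomologous to $(k+1)x^k\theta(x)$, so $(C_k)$ holds. The derivation $T\to\Q[x]\xrightarrow{d/dx}\Q[x]/(x^{k+1})$ shows that $(C_{k+1})$ fails.
\end{example}

\section{Derivations}

Our references for rational homotopy theory are \cite{BG,FHT}. An $R$-algebra is a cdga under $R$. Let $E$ be a relative Sullivan algebra over $R$. A homotopy of $R$-algebra maps $E\to A$ is an $R$-algebra map $E\to\Lambda(s,ds)\otimes A$, and $[E,A]_R$ is the set of homotopy classes. Quasi-isomorphisms in $A$ induce bijections of these sets, and homotopies extend along relative Sullivan extensions of $E$.

The differential of $\Der_R(E,N)$ is $D\theta=d\theta-(-1)^{|\theta|}\theta d$. Let $\delta\colon E\to\Omega_E$ be the universal derivation vanishing on $R$. The module $\Omega_E$ is semifree on the elements $\delta v$, where $v$ runs through the generators of $E$ over $R$. Hence $\Der_R(E,-)=\Hom_E(\Omega_E,-)$ preserves quasi-isomorphisms. If there are finitely many generators, all of degree $\le c$, then $\Der_R(E,-)$ commutes with extension of scalars, and a map of modules which is an isomorphism on $H^{\le c+1}$ induces an isomorphism on $H^0\Der_R(E,-)$.

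Let $A$ be an $R$-algebra and $\cO$ a commutative $\Q$-algebra placed in degree $0$. We call an $R$-algebra map $\psi\colon E\to A\otimes\cO$ \emph{constant} if it takes values in $A$. For a derivation $\partial$ of $\cO$, the map $\partial\psi=(1\otimes\partial)\circ\psi$ is a cocycle and defines a class
$$[\partial\psi]\in H^0\Der_R(E,A\otimes\cO),$$
where $E$ acts through $\psi$. This class is natural in $A$, so its vanishing is unaffected by composing with a quasi-isomorphism $A\to A'$. Applying this to the two ends of a homotopy, we see that its vanishing depends only on the homotopy class of $\psi$.

The following lemma is the key to both directions of the main theorems. Homotopies of the form $\psi+ds\,\theta$, which appear in its proof, are standard in rational obstruction theory; see \cite[Section 2]{MW}.

\begin{lemma}
  \label{rigidity}
  Suppose that $E$ has finitely many generators over $R$, that $\cO$ is a domain, and that $\Q$ is algebraically closed in its fraction field $\Bbbk$. Let $\psi\colon E\to A\otimes\cO$ be an $R$-algebra map. If $[\partial\psi]=0$ in $H^0\Der_R(E,A\otimes\Bbbk)$ for every derivation $\partial$ of $\Bbbk$, then $\psi$ is homotopic to a constant map.
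\end{lemma}

\begin{proof}
  We induct on the number of generators. Write $E=E'\otimes\Lambda(w)$ with $dw\in E'$ and $|w|=n$. By induction and homotopy extension, we may assume that $\psi|_{E'}$ is constant. Let $I\subset A^n$ be the subspace of all elements $db+\theta(dw)$, where $b\in A^{n-1}$ and $\theta\in\Der_R(E',A)$ is a cocycle of degree $-1$.

  Given $\partial$, write $\partial\psi=D\eta$. Since $\partial\psi$ vanishes on $E'$, the restriction $\eta|_{E'}$ is a cocycle, and so
  $$\partial\psi(w)=d\eta(w)+\eta(dw)\in I\otimes\Bbbk.$$
  Thus the image of $\psi(w)$ in $(A^n/I)\otimes\cO$ is annihilated by all derivations of $\Bbbk$. An element of $\Bbbk$ annihilated by all derivations is algebraic over $\Q$, hence rational. Therefore
  $$\psi(w)=a+db+\theta(dw)$$
  for some $a\in A^n$, $b\in A^{n-1}\otimes\cO$ and a cocycle $\theta\in\Der_R(E',A\otimes\cO)$ of degree $-1$. Define
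  $$H(x)=\psi(x)+ds\,\theta(x)\quad(x\in E'),\qquad H(w)=a+d(sb)+s\,\theta(dw).$$
  Since $\theta$ is a derivation and a cocycle, $H$ is an $R$-algebra map on $E'$. Moreover $d\theta(dw)=0$ and $da=\psi(dw)$, so $dH(w)=H(dw)$. Hence $H$ is a homotopy from a constant map to $\psi$.
\end{proof}

Now fix a pair $(\varphi,f)$ with minimal model $R\subset S\subset T$. Choose a basis $v_1,v_2,\ldots$ of $V$ which contains a basis of $U$ and satisfies $dv_j\in T_{j-1}$, where $T_j=R\otimes\Lambda(v_1,\ldots,v_j)$. Put $S_j=S\cap T_j$ and $N_k=\Omega_T/\m^k\Omega_T$, and denote the induced derivation $T\to N_k$ by $\delta$ as well.

\begin{lemma}
  \label{universal}
  The condition $(C_k)$ holds if and only if $\delta|_{S_i}$ is a coboundary in $\Der_R(S_i,N_k)$ for every $i$. In that case, for each $i$ there is $j\ge i$ such that
  $$H^0\Der_R(T_j,N)\to H^0\Der_R(S_i,N)$$
  is zero for every $T_j$-module $N$ annihilated by $(T_j^{>0})^k$.
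\end{lemma}

\begin{proof}
  If $\m^kN=0$, then every cocycle of $\Der_R(T,N)$ is the composite of $\delta$ and a cocycle of $\Hom_T(N_k,N)$. So $(C_k)$ holds if and only if $\delta|_S$ is a coboundary. The solutions $\eta$ of $D\eta=\delta|_{S_i}$ of degree $-1$ form a finite dimensional affine space, as $N_k$ is of finite type. A tower of non-empty finite dimensional affine spaces has non-empty limit, because its images stabilize. This proves the first statement.

  The module $N_k$ is the increasing union of the $T_j$-modules $\Omega_{T_j}/(T_j^{>0})^k\Omega_{T_j}$. Given a solution $\eta$ on $S_i$, choose $j\ge i$ such that $\eta$ takes values in the $j$-th of them. The second statement now follows from the universal property of $\Omega_{T_j}$.
\end{proof}

\begin{proposition}
  \label{finiteness}
  Suppose that $(C_k)$ holds. Let $X$ be a finite type source with $\cat(X)\le k$, and regard $A=A(X)$ as an $R$-algebra through a map $X\to Y'$. Then for each $i$ there is $j\ge i$ such that the restriction $[T_j,A]_R\to[S_i,A]_R$ has finite image.
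\end{proposition}

\begin{proof}
  Take $j$ as in Lemma \ref{universal}. As in \cite[Section 4]{MW}, there are finite dimensional subspaces $A_l\subset A^{|v_l|}$ such that every class in $[T_j,A]_R$ has a representative $h$ with $h(v_l)\in A_l$ for all $l\le j$. Indeed, once $A_1,\ldots,A_{l-1}$ are chosen, the possible values of $h(dv_l)$ span a finite dimensional space of coboundaries. Let $A_l$ be spanned by primitives of a basis of this space and by representatives of a basis of $H^{|v_l|}(A)$. Then $h(v_l)-db\in A_l$ for some $b$, and we deform $h$ by a homotopy which is stationary on $T_{l-1}$ and sends $v_l$ to $h(v_l)-d(sb)$.

  Suppose that there is an infinite set $\Sigma$ of such representatives whose restrictions to $S_i$ are pairwise non-homotopic. View $\Sigma$ as a set of rational points of the affine space $A_1\times\cdots\times A_j$. Let $Z$ be an irreducible component of its Zariski closure such that $\Sigma\cap Z$ is infinite. Then $\Sigma\cap Z$ is dense in $Z$. Let $\cO$ and $\Bbbk$ be the coordinate ring and the function field of $Z$. An element of $\Bbbk$ which is algebraic over $\Q$ is regular at some rational point, so its minimal polynomial has a rational root. Thus $\Q$ is algebraically closed in $\Bbbk$. The coordinate functions define a map $\psi\colon T_j\to A\otimes\cO$ which specializes to $h$ at each $h\in\Sigma\cap Z$. By density it commutes with the differentials.

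  We claim that $[\partial\psi|_{S_i}]=0$ for every derivation $\partial$ of $\Bbbk$. For $k=\infty$ this is Lemma \ref{universal}. For $k<\infty$, taking cofibrant replacements in the definition of $\cat$ gives maps of augmented cdgas
  $$A\xleftarrow{\ \simeq\ }A'\xrightarrow{\ \iota\ }C'\xrightarrow{\ \simeq\ }C\qquad\text{and}\qquad r\colon C'\to A,$$
  where the first map is surjective, $r\circ\iota$ is a quasi-isomorphism and $(\overline{C})^{k+1}=0$. Lifting $\psi$ to a cdga map $T_j\to A'\otimes\Bbbk$, we get maps of $T_j$-modules
  $$\overline{A}\otimes\Bbbk\xleftarrow{\ \simeq\ }\overline{A'}\otimes\Bbbk\longrightarrow\overline{C'}\otimes\Bbbk\xrightarrow{\ \simeq\ }\overline{C}\otimes\Bbbk.$$
  The middle map is injective on $H^0\Der_R(S_i,-)$ because of $r$, and the last module is annihilated by $(T_j^{>0})^k$. So the restriction map in Lemma \ref{universal} is zero for $N=\overline{A}\otimes\Bbbk$. Since $T_j^0=\Q$, the derivation $\partial\psi$ takes values in this module, and the claim follows.

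  By Lemma \ref{rigidity}, $\psi|_{S_i}$ is homotopic to a constant map. Specializing the homotopy, we see that all elements of $\Sigma\cap Z$ are homotopic on $S_i$, a contradiction.
\end{proof}

To pass between spaces and algebras, we need a relative form of a classical finiteness theorem. Recall that for a finite connected complex $K$ and a nilpotent finite type target $Y$, the map $[K,Y]\to[K,Y_\Q]$ of free homotopy sets is finite-to-one. Moreover, each group $\pi_1(\mathrm{map}(K,Y),y)$ is finitely generated and nilpotent, and its rationalization is $\pi_1(\mathrm{map}(K,Y_\Q),y)$. See \cite[Chapter II]{HMR} and \cite[Theorem 10.2]{S}. We write $\real{E}$ for the simplicial realization of a Sullivan algebra $E$. A homotopy through lifts of a fixed map is called \emph{vertical}.

\begin{lemma}
  \label{finite-to-one}
  Let $Y\to Y'$ be a fibration of nilpotent finite type targets with model $R\subset S$, and let $g\colon K\to Y'$ be a map from a finite connected complex. Then the map from the set of vertical homotopy classes of lifts of $g$ to $[S,A(K)]_R$ is finite-to-one.
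\end{lemma}

\begin{proof}
  An element of $[S,A(K)]_R$ determines a vertical class of lifts through $\real{S}\to\real{R}$, which is a rationalization of $Y\to Y'$. So it suffices to show that rationalization is finite-to-one on vertical classes. As $[K,Y]\to[K,Y_\Q]$ is finite-to-one, we need only consider lifts which are freely homotopic to a given lift $y$. Their vertical classes form the coset space $G/H$, where $G=\pi_1(\mathrm{map}(K,Y'),g)$ and $H$ is the image of $\pi_1(\mathrm{map}(K,Y),y)$, and the map in question is $G/H\to G_\Q/H_\Q$. The preimage of $H_\Q$ in $G$ is a finitely generated nilpotent group in which every element has a positive power in $H$. Hence it contains $H$ with finite index, and this index is the cardinality of every non-empty fiber.
\end{proof}

\section{Integral models}

We realize Sullivan algebras by simplicial sets whose simplices are integer solutions of polynomial equations, so that they can be reduced modulo a prime. The use of polynomial forms with integrality conditions is old; see \cite{C}.

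Let $\cA^n$ be the simplicial vector space of rational polynomial $n$-forms on the standard simplices, and let $\cZ^n$ be the subspace of closed forms. Then $\cA^n$ vanishes in simplicial degrees $<n$, the map $d\colon\cA^n\to\cZ^{n+1}$ is surjective, and $\cZ^n$ is a $K(\Q,n)$. An $n$-form on a simplicial set $K$ is a map $K\to\cA^n$, and a $q$-simplex of $\real{E}$ is a cdga map $E\to\cA_q$. A \emph{lattice} is a simplicial subgroup of some $\cA^n$ which is finitely generated in each simplicial degree. Finite sums and products of lattices are lattices.

Let $E=\Lambda(x_1,x_2,\ldots)$ be a Sullivan algebra of finite type, with $|x_i|\ge 1$ and $dx_i\in\Lambda(x_1,\ldots,x_{i-1})$. A \emph{lattice system} $L$ on $E$ assigns to each generator $x$, of degree $n$ say, lattices $L(x)\subset\cA^n$ and $L'(x)\subset\cA^{n+1}$ such that:
\begin{enumerate}
  \item[(a)] $c\,L(x_{i_1})\cdots L(x_{i_r})\subset L'(x)$ for each term $c\,x_{i_1}\cdots x_{i_r}$ of $dx$;
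  \item[(b)] $dL(x)=L'(x)\cap\cZ^{n+1}$;
  \item[(c)] $(L(x)\cap\cZ^n)\otimes\Q\to\cZ^n$ is a weak equivalence.
\end{enumerate}
Let $\real{E}_L\subset\real{E}$ consist of the simplices $\sigma$ with $\sigma(x)\in L(x)$ for all generators $x$.

\begin{lemma}
  \label{lattice}
  A lattice system can be constructed one generator at a time, with each $L(x)$ containing a prescribed lattice. The simplicial set $\real{E}_L$ is a connected nilpotent Kan complex with finitely generated homotopy groups, and $\real{E}_L\to\real{E}$ is a rationalization. If a sub-cdga $E'$ is generated by some of the $x_i$, then $\real{E}_L\to\real{E'}_L$ is a Kan fibration.
\end{lemma}

\begin{proof}
  Let $P\subset\cA^n$ be the lattice prescribed for $x$, and let $L'(x)$ be the sum of $dP$ and the lattices on the left of (a). Under the Dold-Kan correspondence, lattices are the degreewise finitely generated subcomplexes of the normalized chain complex. In each degree, add to $P$ finitely many chains which $d$ maps to generators of $L'(x)\cap\cZ^{n+1}$, together with their boundaries. This achieves (b). Next add a cycle of $\cZ^n$ spanning $\pi_n(\cZ^n)$. Then, successively for $q=n,n+1,\ldots$, add finitely many $(q+1)$-chains of $\cZ^n$ to kill the kernel of the map in (c) on $\pi_q$. This achieves (c) and preserves (b).

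  By (a) and (b), adjoining a generator $x$ amounts to pulling back $d\colon L(x)\to dL(x)$. This is a principal fibration whose group $L(x)\cap\cZ^n$ is connected and has finitely generated homotopy groups, and it is an isomorphism in simplicial degrees $<n$. In the same way, $\real{E}$ is built from pullbacks of $d\colon\cA^n\to\cZ^{n+1}$. The remaining statements follow by comparing the two towers using (c).
\end{proof}

In particular $E\to A(\real{E}_L)$ is a quasi-isomorphism, and each form in its image takes values in a lattice.

Suppose next that $E=R\otimes\Lambda(x_1,\ldots,x_r)$ has a lattice system extending one on $R$, and let $p$ be a prime. Define $\real{E}_L/p$ by identifying two simplices of $\real{E}_L$ when they agree on $R$ and their values on each $x_i$ are congruent modulo $pL(x_i)$.

\begin{lemma}
  \label{mod p}
  A $q$-simplex of $\real{E}_L/p$ is the same as a $q$-simplex $\rho$ of $\real{R}_L$ together with elements $a_i\in L(x_i)_q/p$ satisfying
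  \begin{equation}
    \label{equations}
    da_i=(dx_i)(\rho,a_1,\ldots,a_{i-1})\quad\text{in }L'(x_i)_q/p\qquad(1\le i\le r).
  \end{equation}
  The projection $\real{E}_L/p\to\real{R}_L$ is a Kan fibration.
\end{lemma}

\begin{proof}
  The equations make sense by (a). By (b), $dL(x_i)$ is degreewise a direct summand of $L'(x_i)$. So $d\colon L(x_i)/p\to L'(x_i)/p$ has kernel $(L(x_i)\cap\cZ^{|x_i|})/p$ and image $dL(x_i)/p$. Suppose that a solution of the first $i-1$ equations has been lifted to an integral solution $\sigma$. Then $\sigma(dx_i)$ is closed, so $\sigma(dx_i)=db$ for some $b\in L(x_i)_q$. Any solution $a_i$ of the next equation differs from $b$ by the reduction of a closed form, and therefore lifts as well. This proves the first statement. It also shows that adjoining $a_i$ amounts to pulling back the surjection of simplicial groups $L(x_i)/p\to dL(x_i)/p$, which proves the second.
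\end{proof}

\section{Proofs}

We begin with sufficiency.

\begin{proposition}
  \label{sufficiency}
  If $(\varphi,f)$ satisfies $(C_k)$ and $\cat(X)\le k$, then \eqref{induced} is surjective.
\end{proposition}

\begin{proof}
  We may assume that $\varphi$ and $f$ are fibrations. Let $g\in\Ph(X,f\circ\varphi)$. For $m\ge n$, let $F_{n,m}$ be the set of vertical classes, over $Y'$, of the maps $\varphi\circ b|_{X^n}$, where $b\colon X^m\to B$ is a lift of $g|_{X^m}$. These sets are non-empty and decrease with $m$.

  We show that $F_{n,m}$ is finite for large $m$. Choose $i$ such that $S_i$ contains all generators of $S$ of degree $\le n$, take $j$ as in Proposition \ref{finiteness}, and let $m\ge n$ exceed the degrees of $v_1,\ldots,v_j$. The map $A(X)\to A(X^m)$ is surjective, and its kernel has no cohomology in degrees $\le m$. So for each $b$, the induced $R$-algebra map $T_j\to A(X^m)$ lifts to $A(X)$. By Proposition \ref{finiteness}, $F_{n,m}$ has finite image in $[S_i,A(X^n)]_R$. The restriction $[S,A(X^n)]_R\to[S_i,A(X^n)]_R$ is injective, since the obstruction to extending a homotopy between two given maps over a further generator $v$ lies in $H^{|v|}(X^n;\Q)=0$. Thus $F_{n,m}$ is finite by Lemma \ref{finite-to-one}.

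  It follows that the sets $F_n=\bigcap_mF_{n,m}$ form a tower of non-empty finite sets. Take an element of its limit. By the covering homotopy extension property, it is represented by lifts $y_n\colon X^n\to Y$ with $y_{n+1}|_{X^n}=y_n$. Their union $y\colon X\to Y$ is a relative phantom map to $\varphi$ with $f\circ y=g$.
\end{proof}

We turn to necessity. From now on $t$ is a variable of degree $0$ with zero differential, and $\partial=\partial/\partial t$. A \emph{family} in a cdga $A$ is a cdga map $h\colon T\to A[t]$ with $h(R)\subset A$. We call it \emph{moving} if
$$[\partial h|_{S_i}]\ne 0\quad\text{in }H^0\Der_R(S_i,A\otimes\Q(t))$$
for some $i$. If the composite of $h$ with a cdga map $A\to A'$ is moving, then so is $h$, and the converse holds when $A\to A'$ is a quasi-isomorphism.

\begin{lemma}
  \label{square-zero}
  If $(C_k)$ fails, then there is a moving family in a connected cdga $A$ which satisfies $(\overline{A})^{k+1}=0$ when $k<\infty$. If $k=1$ or $\pi_2(Y',B)$ is finite, then $A$ can be chosen to have a Sullivan model of finite type.
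\end{lemma}

\begin{proof}
  By Lemma \ref{universal}, there are a module $N$ concentrated in positive degrees with $\m^kN=0$ and a cocycle $\theta\in\Der_R(T,N)$ of degree $0$ whose restriction to some $S_i$ is not a coboundary. For instance, we can take $N=N_k$ and $\theta=\delta$. Let $A=T/\m^k\oplus N$ be the square-zero extension, and define
  $$h(x)=(x\bmod\m^k)+t\,\theta(x).$$
  Suppose that $h$ is not moving. By Lemma \ref{rigidity} with $\cO=\Q[t]$, the map $h|_{S_i}$ is homotopic to a constant map, so $\partial h|_{S_i}$ is a coboundary in $\Der_R(S_i,A[t])$. Setting $t=0$ and projecting to $N$, we find that $\theta|_{S_i}$ is a coboundary, a contradiction.

  If $k=1$, then by \eqref{untwisted} we can take $N$ one-dimensional, so that $A=H^*(S^n;\Q)$ for some $n\ge 1$. Suppose that $k\ge 2$ and $\pi_2(Y',B)$ is finite, and take $N=N_k$. Then $H^1(A)$ injects into $H^1(\m/\m^2)\oplus H^1(V)$, which is dual to $(\pi_1(B)\oplus\pi_2(Y',B))\otimes\Q=0$. As $A$ is of finite type, so is its minimal model.
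\end{proof}

Call a sequence of positive integers $e_1,e_2,\ldots$ \emph{admissible} if $e_l\ge e_{l_1}+\cdots+e_{l_r}$ whenever a term $c\,v_{l_1}\cdots v_{l_r}$ with $c\in R$ occurs in $dv_l$. Every sequence that grows fast enough is admissible. The next lemma uses a version of the jet construction of algebraic geometry.

\begin{lemma}
  \label{jets}
  If there is a moving family in $A$, then there is one in a Sullivan algebra of finite type. If $A$ has a Sullivan model of finite type, then there is one in this model.
\end{lemma}

\begin{proof}
  Let $h$ be the given family, and choose an admissible sequence with $e_l\ge\deg_th(v_l)$. Put $J=R\otimes\Lambda(v_{l,a}\mid l\ge 1,\ 0\le a\le e_l)$ with $|v_{l,a}|=|v_l|$. Define a map $\tilde h\colon T\to J[t]$ of graded $R$-algebras by $\tilde h(v_l)=\sum_av_{l,a}t^a$, and let $dv_{l,a}$ be the coefficient of $t^a$ in $\tilde h(dv_l)$. By admissibility $\deg_t\tilde h(dv_l)\le e_l$. So $\tilde h$ commutes with $d$, and hence $d^2=0$ on $J$. Thus $J$ is a Sullivan algebra of finite type. Sending $v_{l,a}$ to the coefficient of $t^a$ in $h(v_l)$ defines a cdga map $\rho\colon J\to A$ with $\rho\circ\tilde h=h$. Therefore $\tilde h$ is moving.

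  If $J'\to A$ is a Sullivan model, lift $\rho$ up to homotopy to $\rho'\colon J\to J'$. The composite of $\tilde h$ with the homotopy is moving, since one of its ends is $h$. Hence its other end is moving, and so is $\rho'\circ\tilde h$.
\end{proof}

Now we come to the main construction. We will use that a nilpotent finite type target is weakly equivalent to a finite type source \cite[Section 4.5]{MP}.

\begin{proposition}
  \label{construction}
  Suppose that there is a moving family $h$ in a Sullivan algebra $J$ of finite type. Then there are a pair $(\varphi_1,f_1)$ with minimal model $R\subset S\subset T$, a finite type source $X$ with Sullivan model $J$, and an element of $\Ph(X,f_1\circ\varphi_1)$ which does not lift through $f_1$ up to homotopy. If $H^1(J)=0$, then $X$ can be chosen simply-connected.
\end{proposition}

\begin{proof}
  \emph{Step 1: an integral family of lifts.} Let $K_0$ be the realization of $J$ with respect to some lattice system. For each generator $x$ of $T$, including those of $R$, the coefficients of $h(x)$ are forms on $K_0$ with values in a lattice. By Lemma \ref{lattice}, there is a lattice system $L$ on $T$ such that $L(x)$ contains all these values. We get Kan fibrations
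  $$B_0=\real{T}_L\xrightarrow{\ \varphi_0\ }Y_0=\real{S}_L\longrightarrow Y_0'=\real{R}_L.$$
  Setting $t=m\in\Z$ gives maps $h_m\colon K_0\to B_0$, all of which lift the same map $g_0\colon K_0\to Y_0'$.

  The space $Y_0'$ is simply-connected, as $R$ has no generators of degree $1$. The groups $\pi_1(B_0)$ and $\pi_1(Y_0)$ are finite, being finitely generated, nilpotent and rationally trivial. There are only finitely many homomorphisms $\pi_1(K_0)\to\pi_1(B_0)$, so there is a connected finite cover $K\to K_0$ on which all $h_m$ are trivial on $\pi_1$. If $H^1(J)=0$, we take the universal cover. Since $K_0$ is nilpotent, $K$ is nilpotent and has model $J$.

  Take $i$ as in the definition of a moving family. Choose a finite connected simplicial set $K'$ and a map $K'\to K$ which is so highly connected that the induced map $\psi\colon S_i\to A(K')[t]$ still has $[\partial\psi]\ne 0$ over $\Q(t)$. We keep the names $g_0$ and $h_m$ for their pullbacks to $K$, to $K'$, and to products with these. As $K'$ is finite and $Y_0$ is countable, we can list all lifts $K'\to Y_0$ of $g_0$ as $y_1,y_2,\ldots$.

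  \emph{Step 2: shifting the family to high degrees.} Fix $n\ge 1$, an admissible sequence $(e_l)$, and a closed variable $u$ of degree $2n$. In the manner of a Rees algebra, let
  $$E_n=R\otimes\Lambda(u)\otimes\Lambda(u^{e_l}v_l\mid v_l\in S_i)\subset S_i[u].$$
  By admissibility $E_n$ is closed under $d$. It is a relative Sullivan algebra over $R$ with finitely many generators, all of degree $\ge 2n$, and $E_n[u^{-1}]=S_i[u^{\pm1}]$.

  Put $C=A(K')\otimes\Q(t)$, and let $\hat\psi\colon E_n\to C[u]$ be induced by $\psi$ and $u\mapsto u$. Then $[\partial\hat\psi]\ne 0$. Indeed, suppose that $\partial\hat\psi=D\theta$. Derivations extend uniquely to localizations, so this equation also holds for the extended derivations $S_i[u^{\pm1}]\to C[u^{\pm1}]$. Restricting to $S_i$ and taking the coefficient of $u^0$ gives $[\partial\psi]=0$, a contradiction.

  Let $P_n$ be a finite connected simplicial set with a highly connected map to $K(\Z,2n)$, and let $\omega\colon P_n\to\cZ^{2n}$ represent the fundamental class. The map $A(K')[u]\to A(K'\times P_n)$ with $u\mapsto\omega$ is an isomorphism in cohomology in a range as large as we please. So we may assume that the resulting map
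  $$\psi_n\colon E_n\to A(K'\times P_n)[t]$$
  has $[\partial\psi_n]\ne 0$ over $\Q(t)$. Extend the lattice system on $R$ to $E_n$ so that $\omega(P_n)\subset L(u)\subset\cZ^{2n}$ and $L(u)^{e_l}L(v_l)\subset L(u^{e_l}v_l)$. Then restriction from $S[u]$ to $E_n$ defines a map over $Y_0'$,
  $$\mu_n\colon Y_0\times L(u)\to\real{E_n}_L,$$
  and $\mu_n(\varphi_0h_m,\omega)\colon K'\times P_n\to\real{E_n}_L$ is given by $\psi_n$ at $t=m$.

  \emph{Step 3: choosing a prime.} Consider the lifts $K'\times P_n\to Y_0$ of $g_0$ which have the same class in $[S,A(K'\times P_n)]_R$ as $y_n\circ\pr_{K'}$. By Lemma \ref{finite-to-one}, their vertical classes have a finite set of representatives $\mathcal{F}_n$. We claim that for each $z\in\mathcal{F}_n$ there is a non-zero $q_z\in\Z[t]$ with the following property:
  \begin{enumerate}
    \item[$(*)$] if $p$ is a prime, $m\in\Z$, and the maps $\mu_n(z,\omega)$ and $\mu_n(\varphi_0h_m,\omega)$ are vertically homotopic over $Y_0'$ in $\real{E_n}_L/p$, then $p$ divides $q_z(m)$.
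  \end{enumerate}

  By Lemma \ref{mod p}, such a homotopy can be taken to be a simplicial map from $W=K'\times P_n\times\Delta^1$. It consists of an element of $L(x)_q/p$ for each generator $x$ of $E_n$ over $R$ and each $q$-simplex of $W$ with $q\le\dim W$. These elements must be compatible with faces and degeneracies, satisfy \eqref{equations}, and take the prescribed values at the two ends. In terms of bases of the lattices, these conditions come from a single finite system of polynomial equations over $\Z[t]$, independent of $p$ and $m$, by setting $t=m$ and reducing modulo $p$.

  Suppose that this system has a solution in a finite extension $\Bbbk$ of $\Q(t)$. The solution defines an $R$-algebra map $E_n\to A(W)\otimes\Bbbk$ which is constant at one end and equals $\psi_n$ at the other. The derivation $\partial$ extends to $\Bbbk$, and the restrictions of $A(W)$ to the two ends are quasi-isomorphisms. So $[\partial\psi_n]$ vanishes over $\Bbbk$, and hence over $\Q(t)$, contrary to Step 2. By the Nullstellensatz and clearing denominators, the ideal generated by the system contains a non-zero $q_z\in\Z[t]$. This proves $(*)$.

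  For each $n$, choose an integer $m_n$ and a prime $p_n$ such that $p_n$ does not divide $\prod_{z\in\mathcal{F}_n}q_z(m_n)$. We take the $p_n$ pairwise distinct.

  \emph{Step 4: the relative phantom map.} For each $n$, put $M_n=L(u)/p_n$ and $Q_n=\real{E_n}_L/p_n$. Let $M=\prod_nM_n$, and let $Q$ be the fiber product of all $Q_n$ over $Y_0'$. In simplicial degrees $<2n$, $M_n$ is a point and $Q_n=Y_0'$. So $M$ and the fiber of the Kan fibration $Q\to Y_0'$ are simply-connected Kan complexes which are finite in each degree. In particular their homotopy groups are finite. The maps $\mu_n$ descend to $Y_0\times M_n\to Q_n$ and give a map $\mu\colon Y_0\times M\to Q$ over $Y_0'$. Using the universal covers of $B_0$ and $Y_0$, we obtain a pair
  $$\widetilde{B}_0\times M\xrightarrow{\ \varphi_1\ }\widetilde{Y}_0\times M\xrightarrow{\ f_1\ }Q,$$
  where $\varphi_1$ covers $\varphi_0\times 1$ and $f_1$ is induced by $\mu$. It maps to $B_0\to Y_0\to Y_0'$ by rational homotopy equivalences, so its minimal model is $R\subset S\subset T$.

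  Put $X=K\times M$. It is weakly equivalent to a finite type source and has model $J$. Define $g\colon X\to Q$ by letting its $n$-th component be $\mu_n(\varphi_0h_{m_n},\pr_{M_n})$. Given $q$, choose $m\in\Z$ with $m\equiv m_n\bmod p_n$ whenever $2n\le q$. Then $g$ agrees with $\mu(\varphi_0h_m,\pr_M)$ on the $q$-skeleton, and $h_m$ lifts to $\widetilde{B}_0$. Hence $g$ is a relative phantom map to $f_1\circ\varphi_1$.

  \emph{Step 5: there is no lift.} Suppose that $g$ lifts through $f_1$. Then $g\simeq\mu(y,b)$ for some $y\colon X\to Y_0$ and $b\colon X\to M$. Composing with the map $Q\to M$ given by the $u$-coordinates, we get $b\simeq\pr_M$, so we may assume $b=\pr_M$. Project the homotopy $\mu(y,\pr_M)\simeq g$ to $Y_0'$ and lift it to a deformation of $y$. Since $Q\to Y_0'$ is a fibration, after this deformation $y$ is a lift of $g_0$ and $\mu(y,\pr_M)$ is vertically homotopic to $g$.

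  The pullback of $y$ to $K'\times\{0\}$ equals $y_n$ for some $n$. Since $A(K'\times M)\to A(K')$ is a quasi-isomorphism, $y$ and $y_n\circ\pr_{K'}$ have the same class in $[S,A(K'\times M)]_R$. Therefore the pullback of $y$ along
  $$K'\times P_n\xrightarrow{\ 1\times\omega\ }K'\times M_n\subset K'\times M\to X$$
  is vertically homotopic to some $z\in\mathcal{F}_n$. Taking $n$-th components, we find that $\mu_n(z,\omega)$ and $\mu_n(\varphi_0h_{m_n},\omega)$ are vertically homotopic in $Q_n$. By $(*)$, $p_n$ divides $q_z(m_n)$, which contradicts the choice of $p_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main 1}, \ref{main 2} and \ref{main 4}]
  The condition $(C_k)$ depends only on the minimal model, so the first statement of Theorem \ref{main 4} is Proposition \ref{sufficiency}. Suppose that $(C_k)$ fails. By Lemmas \ref{square-zero} and \ref{jets}, there is a moving family in a Sullivan algebra $J$ of finite type. If $k=1$, or if $k<\infty$ and $\pi_2(Y',B)$ is finite, then we can take $J$ to be a model of a cdga $A$ with $(\overline{A})^{k+1}=0$. In these cases, and also for $k=\infty$, Proposition \ref{construction} gives a pair of the same rational type and a source $X$ with $\cat(X)\le k$ for which \eqref{induced} is not surjective. This proves Theorem \ref{main 4}. Theorems \ref{main 1} and \ref{main 2} are the cases $k=\infty$ and $k=1$.
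\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
  Let $Z$ be the given source and $R$ its minimal model. The rational Hurewicz map of $Z$ is not onto the reduced homology, for otherwise $Z$ would be rationally a wedge of spheres. So there is a non-zero class $x\in H^n(\overline{R})$ which vanishes on all spherical homology classes.

  Let $\epsilon\colon P\to\overline{R}$ be a minimal semifree resolution over $R$. It is of finite type and is generated in degrees $\ge 2$. By the Eilenberg-Moore theorem for the path fibration over $(Z,*)$, the map $H(P)\to H(P/\overline{R}P)$ is identified with the map $\widetilde{H}^*(Z;\Q)\to\widetilde{H}^*(\Sigma\Omega Z;\Q)$ induced by evaluation. This map annihilates $x$, because $\Sigma\Omega Z$ is rationally a wedge of spheres. Hence $x=[\epsilon(\tilde x)]$ for a cocycle $\tilde x\in\overline{R}P$.

  Let $T'$ be the free commutative $R$-algebra on the module $P$, and let $S=R\otimes\Lambda(w)$ with $|w|=n$ and $dw=0$. Map $S$ to $T'$ by $w\mapsto\tilde x$, and let $S\subset T\xrightarrow{\simeq}T'$ be a minimal relative model of this map. By Lemma \ref{lattice} and passing to universal covers, $R\subset S\subset T$ is the minimal model of a pair. The map $T\to T'$ induces a quasi-isomorphism $V\to P/\overline{R}P$ of indecomposables over $R$, which sends $w$ to $0$. So $H(U)\to H(V)$ is zero, that is, $(C_1)$ holds.

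  The module map $t\epsilon\colon P\to R[t]$ extends to an $R$-algebra map on $T'$ and gives a family $h\colon T\to R[t]$ with $h(w)=t\epsilon(\tilde x)$. Under the isomorphism $H^0\Der_R(S,R\otimes\Q(t))\cong H^n(R)\otimes\Q(t)$, the class $[\partial h|_S]$ corresponds to $x\ne 0$. Thus $h$ is moving, and Proposition \ref{construction} with $J=R$ gives the required source and pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trivial}]
  If $f$ is a rational homotopy equivalence, apply Theorem \ref{KM} to the pair $(1,f_1)$. Otherwise the pair $(1,f)$ does not satisfy $(C_1)$. Then Lemmas \ref{square-zero} and \ref{jets} and Proposition \ref{construction} give a relative phantom map to $f_1\circ\varphi_1$ which does not lift through $f_1$. This is a non-trivial relative phantom map to $f_1$.
\end{proof}

\section{Further problems}

For $1<k<\infty$, we proved the converse in Theorem \ref{main 4} only when $\pi_2(Y',B)$ is finite. This assumption serves only to realize the cdga of Lemma \ref{square-zero} by a space of finite type.

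\begin{problem}
  Does the converse in Theorem \ref{main 4} hold for $1<k<\infty$ when $\pi_2(Y',B)$ is infinite?
\end{problem}

Theorem \ref{main 1} settles the question for rational types. An individual pair may fail $(C_\infty)$ and still induce a surjection for every source, as happens for $Y'=*$ in Example \ref{IKM example}. So a criterion for individual pairs has to involve integral information.

\begin{problem}
  Among the pairs which fail $(C_\infty)$, characterize those for which \eqref{induced} is surjective for every finite type source.
\end{problem}

\end{document}
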